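\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propi}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand\alge{\mathfrak{A}}
\newcommand\oink{\mathcal{O}}
\newcommand\Da{\mathfrak{D}}
\newcommand\Ha{\mathfrak{H}}
\newcommand\ma{\mathfrak{m}}
\newcommand\matrici{\mathbb{M}}
\newcommand\ad{\mathbb{A}}
\newcommand\EE{\mathbb{E}}
\newcommand\FF{\mathbb{F}}
\newcommand\HH{\mathbb{H}}
\newcommand\KK{\mathbb{K}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Gal{\mathrm{Gal}}
\newcommand\lcm{\mathrm{lcm}}

\title{Representation fields via Nakayama's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Arenas-Carmona describes the spinor genera of maximal orders of a
central simple algebra into which a given commutative order embeds. The answer
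is an explicit abelian extension, the representation field. We give a short
proof of this theorem, for every commutative order and every global field. It
rests on one consequence of Nakayama's lemma: locally, the indices of the
maximal invariant sublattices are the same for all lattices that are invariant
under a commutative order.
\end{abstract}

\maketitle

\section{Introduction}

Fix a global field $K$ and a finite set $S$ of places that includes the
archimedean ones. Let $\alge$ be a central simple $K$-algebra, and let
$\Ha\subseteq\alge$ be an $S$-order of any rank. The maximal orders of $\alge$
fall into spinor genera, which are just conjugacy classes when strong
approximation holds. The spinor genera form a principal homogeneous space under
the Galois group of a finite abelian extension $\Sigma/K$, the spinor class
field \cite{spinor,sheaves}. An intermediate field $F=F(\Ha)$ is called the
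representation field of $\Ha$ if the spinor genera having a member that
contains $\Ha$ make up one orbit of $\Gal(\Sigma/F)$. The proportion of such
spinor genera is then $1/[F:K]$.

In this language, Chevalley proved that $F(\Ha)=L\cap\Sigma$ for the ring of
integers of a maximal subfield $L$ of a matrix algebra \cite{Chevalley}, and
Arenas-Carmona obtained the same formula for algebras without partial
ramification \cite{spinor}. Non-maximal commutative orders were treated by
Chinburg and Friedman in quaternion algebras \cite{CF}, and by Linowitz and
Shemanske in algebras of odd prime degree \cite{LS}. A non-commutative order
may have no representation field \cite{counter}. The commutative case was
settled by the following result \cite[Theorem 1.1 and Proposition 4.3]{AC}.

\begin{thm}[Arenas-Carmona]\label{T1}
Suppose that $\Ha$ is commutative and contained in the maximal order $\Da$. For
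$\wp\notin S$, write $I_\wp$ for the maximal two-sided ideal of the completion
$\Da_\wp$, write $\EE_\wp$ for the center of $\Da_\wp/I_\wp$, and write
$\HH_\wp$ for the image of $\Ha_\wp$ in $\Da_\wp/I_\wp$. Set
\[
t_\wp=\gcd\{\dim_{\EE_\wp}V\mid V\text{ is an irreducible }
\EE_\wp\HH_\wp\text{-module}\}.
\]
Then $\Ha$ has a representation field. It is the largest field $F$ between $K$
and $\Sigma$ whose inertia degree $f_\wp(F/K)$ divides $t_\wp$ for all
$\wp\notin S$.
\end{thm}

The purpose of this note is to give a simpler proof. No restriction is placed
on the ramification of $\alge$, the order $\Ha$ may have nilpotent elements,
and $S$ may be empty if $K$ is a function field.

The substance of the theorem is a local computation of reduced norms. In
\cite{AC} it takes six lemmas. Two matrix calculations pass from conjugating
elements to flags of residual submodules, and from residual submodules back to
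conjugating elements. This settles the case where all irreducible residual
representations have the same dimension. The general case is reduced to that
one by lifting idempotents, splitting their centralizer into blocks, and
choosing maximal orders adapted to the blocks. We know of no other proof of the
full statement. The later generalization \cite[Theorem 1.2]{ranks} relies on
the same argument for commutative orders. The approaches through buildings
\cite{LS2} and through the Brauer--Manin obstruction \cite{XX} concern orders
in a maximal subfield.

Our proof decomposes neither $\Ha$ nor $\alge$, lifts nothing, and has no
special case. Locally, if $\Lambda$ is \emph{any} invariant lattice and $\ma$
is \emph{any} maximal ideal of $\Ha$, then $\ma\Lambda\neq\Lambda$. A maximal
invariant sublattice containing $\ma\Lambda$ has an index that depends on $\ma$
alone. Hence the same steps downwards are available from every invariant
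lattice, and they can be combined freely. This is why the norms form a group.

The reduction to a local problem, the interpretation by invariant lattices and
the use of composition series are taken from \cite{AC}; see also
\cite[\S4]{ranks} and the type distance of \cite{LS,LS2}. Descending through
maximal invariant sublattices is a standard device in integral representation
theory, as in the centering algorithm of Plesken and Pohst \cite{PP}. What we
add is the remark that, together with Nakayama's lemma, this descent does the
whole computation. Definitions are recalled in \S2. The proof occupies \S3 and
\S4, and uses none of the lemmas of \cite{AC}. In \S5 we read off a closed
formula for $t_\wp$ and show what fails without commutativity.

\section{Orders and spinor class fields}

When $S\neq\emptyset$, an order is a subring of $\alge$ that contains the ring
of $S$-integers of $K$ and is finitely generated as a module over it. When
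$S=\emptyset$, the field $K$ is the function field of a smooth projective curve
over a finite field, and an order is a coherent sheaf of such rings on that
curve. These two cases cover the A-curves of \cite[\S2]{AC}. Only the
completions of an order enter the proof. For $\wp\notin S$, the completion
$\Ha_\wp$ is a subring of $\alge_\wp$ that contains the valuation ring
$\oink_\wp$ of $K_\wp$ and is finitely generated as an $\oink_\wp$-module. The
completions of a maximal order are maximal.

Fix a maximal order $\Da\supseteq\Ha$. The idele group $\alge_\ad^*$ acts
transitively on the maximal orders, by conjugation at every $\wp\notin S$. Let
$n$ denote the reduced norm, and let $H(\Da)$ be the image under $n$ of the
stabilizer of $\Da$. By definition, $\Sigma$ is the class field of the group of
ideles $K^*H(\Da)$ \cite[Chapter XIII]{Weil}. We write $x\mapsto[x,\Sigma/K]$
for the Artin map.

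Following \cite{AC}, we call $u\in\alge_\ad^*$ a \emph{generator} if
$\Ha_\wp\subseteq u_\wp\Da_\wp u_\wp^{-1}$ for all $\wp\notin S$, and we put
\[
\mathcal{G}=\big\{[n(u),\Sigma/K]\ \big|\ u\text{ is a generator}\big\}
\subseteq\Gal(\Sigma/K).
\]
The representation field is said to exist if $\mathcal{G}$ is a subgroup, and
it is then defined as the fixed field of $\mathcal{G}$. This agrees with the
description in \S1, because $a\Da a^{-1}\mapsto[n(a),\Sigma/K]$ induces a
bijection from the set of spinor genera onto $\Gal(\Sigma/K)$
\cite{spinor,sheaves}.

\section{Spinor image and invariant lattices}

In this section we work at one place $\wp\notin S$ and drop it from the
notation. Thus $K$ is a non-archimedean local field, with normalized valuation
$v$ and valuation ring $\oink_K$, and $\Ha\subseteq\Da$ is a commutative local
order. A \emph{local generator} is an element $u\in\alge^*$ with
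$\Ha\subseteq u\Da u^{-1}$.

We first recall the standard description of local maximal orders
\cite[\S\S12--14 and \S17]{Reiner}. One can identify $\alge$ with
$\matrici_m(E)$ and $\Da$ with $\matrici_m(\oink_E)$, where $E$ is a central
division algebra with valuation ring $\oink_E$. One has $n(\Da^*)=\oink_K^*$.
The radical of $\oink_E$ is $\pi\oink_E=\oink_E\pi$, for an element $\pi$ whose
reduced norm from $E$ has valuation $1$. The quotient $\EE=\oink_E/\pi\oink_E$
is a finite field, and $\Da/I=\matrici_m(\EE)$.

We regard the columns $E^m$ as a left $\alge$-module and a right $E$-space. A
\emph{lattice} is a finitely generated right $\oink_E$-submodule that spans
$E^m$. Lattices are free, so they are the sets $u\Lambda_0$ with $u\in\alge^*$
and $\Lambda_0=\oink_E^m$. The ring of elements of $\alge$ mapping $u\Lambda_0$
into itself is $u\Da u^{-1}$. Therefore $u$ is a local generator exactly when
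$u\Lambda_0$ is \emph{invariant}, that is, mapped into itself by $\Ha$. If
$\ell$ denotes length over $\oink_E$, then
\begin{equation}\label{length}
\ell(\Lambda_0/u\Lambda_0)=v\big(n(u)\big)
\qquad\text{whenever }u\Lambda_0\subseteq\Lambda_0.
\end{equation}
Indeed, the elementary divisor theorem \cite[(17.7)]{Reiner} gives
$u\in\Da^*\,\mathrm{diag}(\pi^{r_1},\dots,\pi^{r_m})\,\Da^*$ for some integers
$r_i$, and both sides equal $r_1+\cdots+r_m$.

By a \emph{bimodule} we mean an $(\Ha,\oink_E)$-bimodule that is finitely
generated over $\oink_E$, for instance an invariant lattice. For a maximal
ideal $\ma$ of $\Ha$, let $d(\ma)$ be the degree over $\EE$ of a compositum of
the finite fields $\EE$ and $\Ha/\ma$. This number is determined by the
cardinalities of the two fields, so it does not depend on how the compositum is
formed.

\begin{lem}\label{simple}
If $V$ is a simple bimodule, then $V\pi=0$, the annihilator $\ma$ of $V$ in
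$\Ha$ is a maximal ideal, and $\ell(V)=d(\ma)$.
\end{lem}

\begin{proof}
The sub-bimodule $V\pi$ is proper by Nakayama's lemma, so it is zero. Thus $V$
is a finite-dimensional $\EE$-space. The actions of $\Ha$ and $\EE$ generate a
commutative ring $\FF$ of endomorphisms of $V$. As $V$ is a faithful simple
$\FF$-module, $\FF$ is a field and $V\cong\FF$. The image $\Ha/\ma$ of $\Ha$ is
a subring of this finite field, hence a field. So $\FF$ is a compositum of
$\EE$ and $\Ha/\ma$, and $\ell(V)=[\FF:\EE]=d(\ma)$.
\end{proof}

\begin{lem}\label{step}
For every invariant lattice $\Lambda$ and every maximal ideal $\ma$ of $\Ha$,
there is an invariant lattice $\Lambda'$ with
$\Lambda\pi\subseteq\Lambda'\subset\Lambda$ such that $\Lambda/\Lambda'$ is a
simple bimodule and $\ell(\Lambda/\Lambda')=d(\ma)$.
\end{lem}

\begin{proof}
The lattice $\Lambda$ is a finitely generated module over the commutative ring
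$\Ha$. If $\ma\Lambda=\Lambda$, Nakayama's lemma \cite[Corollary 2.5]{AM} gives
$h\in1+\ma$ with $h\Lambda=0$. This is impossible, since $h\neq0$ and $\Lambda$
spans $E^m$. Hence $\ma\Lambda$ lies in a maximal proper sub-bimodule
$\Lambda'$ of $\Lambda$. The quotient $\Lambda/\Lambda'$ is simple and has
annihilator $\ma$. By Lemma \ref{simple} we have
$\ell(\Lambda/\Lambda')=d(\ma)$ and $\Lambda\pi\subseteq\Lambda'$. In
particular, $\Lambda'$ is a lattice.
\end{proof}

\begin{propi}\label{local}
The dimensions of the irreducible $\EE\HH$-modules are the numbers $d(\ma)$.
If $t$ is their greatest common divisor, then
\[
\big\{v\big(n(u)\big)\ \big|\ u\text{ is a local generator}\big\}=t\ZZ.
\]
\end{propi}

\begin{proof}
An irreducible $\EE\HH$-module is a simple bimodule, so its dimension is some
$d(\ma)$ by Lemma \ref{simple}. Conversely, Lemma \ref{step} shows that the
$\EE\HH$-module $\Lambda_0/\Lambda_0\pi=\EE^m$ has an irreducible quotient of
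dimension $d(\ma)$ for every $\ma$. This proves the first assertion.

A composition series of $\EE^m$ shows that $t$ divides $m$. Replacing $u$ by
$u\pi^j$, with $j\in\ZZ$, preserves $u\Da u^{-1}$ and adds $jm$ to $v(n(u))$.
It is therefore enough to compare the two sets modulo $m$.

Let $u$ be a local generator. After such a replacement we have
$u\Lambda_0\subseteq\Lambda_0$. By \eqref{length}, $v(n(u))$ is the sum of
$\ell(V)$ over the composition factors $V$ of the bimodule
$\Lambda_0/u\Lambda_0$. By Lemma \ref{simple}, it is a multiple of $t$.

Conversely, a multiple of $t$ is an integral combination of the numbers
$d(\ma)$, and modulo $m$ the coefficients can be taken non-negative. So it is
congruent to a sum $d(\ma_1)+\cdots+d(\ma_r)$, with repetitions allowed.
Applying Lemma \ref{step} $r$ times, we get invariant lattices
\[
\Lambda_0\supset\Lambda_1\supset\cdots\supset\Lambda_r,
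\qquad \ell(\Lambda_{i-1}/\Lambda_i)=d(\ma_i).
\]
Write $\Lambda_r=u\Lambda_0$. Then $u$ is a local generator, and
$v(n(u))=d(\ma_1)+\cdots+d(\ma_r)$ by \eqref{length}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We return to the global notation of \S2. The stabilizer of $\Da$ contains
$\prod_{\wp\in S}\alge_\wp^*\times\prod_{\wp\notin S}\Da_\wp^*$, so $H(\Da)$
contains $\prod_{\wp\in S}n(\alge_\wp^*)\times\prod_{\wp\notin S}\oink_\wp^*$.
Hence $\Sigma/K$ is unramified at every $\wp\notin S$, and if $\sigma_\wp$
denotes the Frobenius element at $\wp$, then
\[
[n(u),\Sigma/K]=\prod_{\wp\notin S}\sigma_\wp^{\,v_\wp(n(u_\wp))}
\qquad\text{for all }u\in\alge_\ad^*.
\]
If $u$ is a generator, the exponent at $\wp$ lies in $t_\wp\ZZ$ by Proposition
\ref{local}. By the same proposition, every family of exponents
$s_\wp\in t_\wp\ZZ$, almost all zero, comes from a generator: choose a local
generator $u_\wp$ with $v_\wp(n(u_\wp))=s_\wp$ where $s_\wp\neq0$, and put
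$u_\wp=1$ at all other places. Thus $\mathcal{G}$ is the subgroup generated by
the elements $\sigma_\wp^{t_\wp}$, and the representation field exists.

For a field $F$ between $K$ and $\Sigma$, the restriction of $\sigma_\wp$ to
$F$ has order $f_\wp(F/K)$. So $\mathcal{G}$ fixes $F$ pointwise if and only if
$f_\wp(F/K)$ divides $t_\wp$ for all $\wp\notin S$. The fixed field of
$\mathcal{G}$ is the largest such $F$.\qed

\section{Applications and examples}

Since $d(\ma)$ is the degree of a compositum of finite fields, $t_\wp$ can be
computed without any reference to representations. Let $\KK_\wp$ be the residue
field of $K_\wp$, and let $e_\wp=[\EE_\wp:\KK_\wp]$, which is the index of
$\alge_\wp$ \cite[\S14]{Reiner}.

\begin{cor}\label{formula}
Suppose that $\Ha$ is commutative. Let $g_\wp$ be the greatest common divisor
of the degrees $f(\ma)=[\Ha_\wp/\ma:\KK_\wp]$, where $\ma$ runs over the
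maximal ideals of $\Ha_\wp$. Then
\[
t_\wp=\frac{g_\wp}{\gcd(g_\wp,e_\wp)}.
\]
\end{cor}

\begin{proof}
We have $e_\wp\,d(\ma)=\lcm(f(\ma),e_\wp)$. Since $\lcm$ distributes over
$\gcd$, Proposition \ref{local} gives $e_\wp t_\wp=\lcm(g_\wp,e_\wp)$.
\end{proof}

In particular, $F(\Ha)$ depends only on $\alge$ and on the quotient of $\Ha$ by
its nilradical. It depends neither on $\Da$ nor on the embedding of $\Ha$ in
$\alge$ (compare \cite[\S5]{AC} and \cite[Lemma 2.2]{ranks}).

\begin{ex}
Let $K$ be a number field, let $\alge$ be a matrix algebra over $K$, and let
$\Ha$ be the ring of $S$-integers of a field $L$ with
$K\subseteq L\subseteq\alge$. Here $t_\wp$ is the greatest common divisor of
the inertia degrees of the primes of $L$ above $\wp$. So $\mathcal{G}$ consists
of the Artin symbols of the norms of the fractional ideals of $\Ha$. By class
field theory this group is $\Gal(\Sigma/L\cap\Sigma)$, and we recover
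Chevalley's formula $F(\Ha)=L\cap\Sigma$.
\end{ex}

The last two examples are local. We use the notation of \S3, with $E=K$.

\begin{ex}
Let $\Ha=\oink_2\times\oink_3$, where $\oink_j$ is the valuation ring of the
unramified extension of $K$ of degree $j$. Embed $\Ha$ in
$\matrici_5(\oink_K)$ through its action on $\Lambda_0=\Ha$. The numbers
$d(\ma)$ are $2$ and $3$, so $t=1$. The invariant lattices between
$\Lambda_0\pi$ and $\Lambda_0$ have colength $0$, $2$, $3$ or $5$, so the
submodules of $\Lambda_0/\Lambda_0\pi$ miss the classes of $1$ and $4$ modulo
$5$. This is the kind of order that requires idempotents in \cite{AC}. Two
applications of Lemma \ref{step} reach the missing classes, as $3+3$ and $2+2$.
\end{ex}

\begin{ex}
Consider the non-commutative order $\Ha$ of all matrices in
$\matrici_3(\oink_K)$ whose reduction preserves a given line of $\EE^3$
(see \cite{counter} and \cite[Example 3.6]{AC}). Let $\Lambda_1$ be the
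preimage of that line in $\Lambda_0$. Since $\pi\Da\subseteq\Ha$, an invariant
lattice contained in $\Lambda_0$ but not in $\Lambda_0\pi$ contains
$\Lambda_0\pi$, and so it equals $\Lambda_0$ or $\Lambda_1$. Hence the
invariant lattices form a single chain
\[
\cdots\supset\Lambda_0\supset\Lambda_1\supset\Lambda_0\pi
\supset\Lambda_1\pi\supset\cdots,
\]
whose steps have lengths $2$ and $1$ alternately. Each lattice offers only one
of the two steps, in contrast with Lemma \ref{step}. Accordingly, the values
$v(n(u))$ at the local generators are the integers congruent to $0$ or $2$
modulo $3$, and these do not form a group.
\end{ex}

\end{document}
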